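\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sm}{\mathsf m}
\newcommand{\sg}{\mathsf g}
\newcommand{\vt}{\vartheta}
\newcommand{\prt}[1]{\medskip\noindent{\bf #1}}

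\begin{document}

\title[Symmetry obstructs volume preservation]
{Euclidean symmetry obstructs volume preservation in every dimension above two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in each fixed dimension $d\ge3$, an integrator which evaluates finitely many derivatives of the vector field at finitely many points cannot both preserve volume and commute with Euclidean motions. This applies to aromatic B-series methods, even those designed for one dimension only. The same obstruction holds on the $3$-sphere, on hyperbolic $3$-space and on $SO(3)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The flow of a divergence-free vector field preserves volume, and one would like numerical integrators to do the same. In the plane the implicit midpoint rule does. In higher dimension Feng and Shang \cite{FS} showed that Runge--Kutta methods fail. Chartier and Murua \cite{CM} and Iserles, Quispel and Tse \cite{IQT} proved that a B-series which preserves volume in all dimensions is that of the exact flow. Volume preserving methods do exist. They are built from splittings \cite{FS} or from generating functions and forms \cite{Q,LM,VXZ}, and they single out coordinate directions.

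\emph{Aromatic} B-series describe the methods which single out nothing. Munthe-Kaas and Verdier \cite{MKV} showed that they are the expansions of local, affine equivariant maps of vector fields in a fixed dimension, and asked whether some integrator of this kind preserves volume. Fl{\o}ystad, Manchon and Munthe-Kaas \cite{FMM} supplied the algebraic foundation: aromatic trees form the free tracial pre-Lie-Rinehart algebra. Laurent, McLachlan, Munthe-Kaas and Verdier \cite{LMMV} then described all divergence-free aromatic series and excluded aromatic Runge--Kutta methods; see also \cite{DL}. There are many such series, so the difficulty is to realize one by a method. The search continues in \cite{ZB}, and for Lie group methods in \cite{BMV}.

Arguments with trees use the linear independence of elementary differentials, which fails in any fixed dimension. They leave open the basic geometric question. \emph{Can an integrator on $\RR^3$ preserve volume without preferring any direction in space?}

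Call an integrator \emph{finite} if one step uses finitely many derivatives of the vector field at finitely many points. The points may be defined implicitly, and the formulas may be arbitrary smooth functions (Definition \ref{def:finite}).

\begin{theorem}\label{thm:Rd}
Let $d\ge3$. No finite integrator on $\RR^d$ is both volume preserving and equivariant under the Euclidean group $SE(d)$. In particular, a finite, affine equivariant, volume preserving integrator exists on $\RR^d$ if and only if $d\le2$.
\end{theorem}

We deduce this from a statement on $3$-manifolds which gives the integrator more information. Two functions $\varphi=(\varphi^1,\varphi^2)$ define a divergence-free field $f$ by $\iota_f\vol=d\varphi^1\wedge d\varphi^2$. They are called \emph{Clebsch potentials} of $f$.

\begin{theorem}\label{thm:X}
Let $X$ be a $3$-manifold with a volume form. Let $G$ be a Lie group which acts on $X$, preserves the volume form, and is transitive on tangent planes. Then no finite integrator on $X$ is both volume preserving and $G$-equivariant. This remains true if the integrator is only defined on fields given by Clebsch potentials, and may evaluate these potentials and their derivatives.
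\end{theorem}

The idea is to linearize a volume preserving step with respect to the potentials. At each evaluation point, the coefficients of the highest derivatives turn out to span a plane (Section \ref{sec:fam}). The tangent planes of $X$ form a manifold of dimension five, and equivariance would let these planes move freely in it. In Sections \ref{sec:one} and \ref{sec:main} we show that one of them has at most four degrees of freedom.

Our basic tool is the argument with contact forms behind B\"acklund's theorem on tangent transformations, see \cite{AI}. The identities \eqref{eq:two} and \eqref{eq:three} below are analogues for symbols of the conditions on loops of length two and three in \cite{CM,IQT}. Lemma \ref{lem:normal} resembles Loewy's theorem \cite{L} on matrices with equal principal minors. The proofs do not depend on these results.

\section{Finite integrators}

In this section we fix the class of methods and reduce Theorem \ref{thm:Rd} to dimension three.

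\subsection{Definition}
We write $\psi$ for the data of the differential equation. It is either a divergence-free field $f$ or a pair of Clebsch potentials for $f$. Its $r$-jet at a point $Y$ is $j^r\psi(Y)$.

\begin{definition}\label{def:finite}
An integrator $x\mapsto\Phi_{h,\psi}(x)$ with step size $h$ is \emph{finite} if in local coordinates it has the form
\begin{equation}\label{eq:stages}
\begin{aligned}
Y_a&=x+hF_a\big(h,x,j^r\psi(Y_1),\dots,j^r\psi(Y_\ell)\big),\qquad a=1,\dots,\ell,\\
\Phi_{h,\psi}(x)&=x+hF_0\big(h,x,j^r\psi(Y_1),\dots,j^r\psi(Y_\ell)\big),
\end{aligned}
\end{equation}
with $F_0,\dots,F_\ell$ smooth near $h=0$, and if it is consistent: $\Phi_{h,\psi}(x)=x+hf(x)+O(h^2)$. It is \emph{$G$-equivariant} if $\Phi_{h,\sg\cdot\psi}(\sg x)=\sg\,\Phi_{h,\psi}(x)$ for $\sg\in G$ near the identity.
\end{definition}

For small $h$ the equations for the \emph{stage points} $Y_a$ are a contraction near $x$. Volume preservation and equivariance are required only for $|h|<h_0$. Here $h_0$ may depend on a compact set containing $x$, and on a bound for the $C^R$-norm of $\psi$ near this set, for some fixed $R\ge r+2$. The stage points are not required to be equivariant.

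The form \eqref{eq:stages} is independent of the coordinates. It includes Runge--Kutta, multiderivative and Rosenbrock methods, aromatic Runge--Kutta methods, methods using matrix functions of $f'$, and the usual Lie group methods. It is stable under composition and under taking adjoints. Since $j^rf$ is a function of $j^{r+1}\varphi$, a finite integrator in $f$ is also one in $\varphi$.

\subsection{Reduction to dimension three}

\begin{proof}[Proof of Theorem \ref{thm:Rd} from Theorem \ref{thm:X}]
Suppose $\Phi$ is a finite, volume preserving, $SE(d)$-equivariant integrator on $\RR^d=\RR^3\times\RR^{d-3}$. Apply it to the fields $(f(x'),0)$, with $f$ divergence-free on $\RR^3$. These are invariant under translations in $x''$, so
\[ \Phi(x',x'')=\big(\Phi'(x'),\,x''+c(x')\big). \]
Hence $\Phi'$ preserves volume, and it is $SE(3)$-equivariant. At $x''=0$ the equations \eqref{eq:stages} for the first three components of the $Y_a$ form a closed system, so $\Phi'$ is finite. This contradicts Theorem \ref{thm:X}. For $d\le2$ the implicit midpoint rule is finite, affine equivariant and volume preserving.
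\end{proof}

\section{Volume preserving families}\label{sec:fam}

The jets of the potentials at distinct stage points are independent variables. We now describe the resulting structure abstractly, and attach a plane to each function on which the map depends.

\subsection{Reminder on contact forms}
Fix a finite set of \emph{labels} $i$. Let $M$ be an open subset of the space with coordinates $x\in\RR^3$ and $\varphi_{i,I}$, where $I\in\NN^3$. As usual on jet spaces, open sets, smooth functions and forms involve only finitely many coordinates. Given smooth maps $y,z_i:M\to\RR^3$, put
\[ \vt_{i,I}=d\varphi_{i,I}-\sum_l\varphi_{i,I+l}\,dz_i^l,\qquad\text{so that}\qquad d\vt_{i,I}=\sum_l dz_i^l\wedge\vt_{i,I+l}. \]
Here $I+l$ raises the $l$-th entry of $I$ by one. One should think of $\varphi_{i,I}$ as the derivatives of a scalar function $\varphi_i$ at the point $z_i$, and of $y$ as the image of $x$. Let $\Omega_x,\Omega_y$ be the pullbacks by $x,y$ of the standard volume form, and $\Omega=\Omega_y-\Omega_x$.

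\begin{definition}
These data form a \emph{volume preserving family} if:
\begin{itemize}
\item the common kernel $H$ of the $\vt_{i,I}$ has rank $3$, and each of $dx$, $dy$, $dz_i$ is injective on $H$;
\item $\Omega$ vanishes on $H$.
\end{itemize}
\end{definition}

The $\vt_{i,I}$ together with the components of any one of $dx,dy,dz_i$ then form a basis of the $1$-forms. Vectors in $H$ are called \emph{horizontal}. We give $H$ the volume form $\mu=\Omega_x|_H=\Omega_y|_H$, which defines determinants and cross products. We write $\xi\cdot a$ for the pairing of $\xi\in H^*$ with $a\in H$.

A \emph{contact form} is a combination $\alpha=\sum\alpha^{i,I}\vt_{i,I}$. Its \emph{$i$-part} $\alpha^{(i)}$ collects the terms with label $i$, and $\supp\alpha$ is the set of labels with $\alpha^{(i)}\ne0$. If $\alpha^{(i)}$ has \emph{order} $n_i$, the largest $|I|$ that occurs, its \emph{symbol} is the polynomial
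\[ \sigma_i(\alpha)=\sum_{|I|=n_i}\alpha^{i,I}\xi^I \]
on $H^*$. Here $\xi^I$ is computed in the coordinates $dz_i$ of $H$. Conversely, $[P]$ denotes the contact form $\sum P^I\vt_{i,I}$ attached to a homogeneous polynomial $P=\sum P^I\xi^I$, the label being clear from the context. Let $\cI_\alpha$ be the span of the $\vt_{i,I}$ with $i\in\supp\alpha$ and $|I|\le n_i$. Congruences modulo $1$-forms refer to the ideal they generate in the exterior algebra.

All arguments are local. To \emph{shrink} $M$ is to pass to a nonempty open subset on which finitely many given orders, ranks and multiplicities are constant. This is possible inside any open subset, and we often do it tacitly.

For $q$ one of $x,y,z_i$, let $e_q=(dq|_H)^{-1}\circ dq$, a projection of $TM$ onto $H$. Then
\[ \omega=e_y-e_x,\qquad w_i=e_y-e_{z_i} \]
are $H$-valued contact forms. The form $\omega$ is the variation of $y$ at fixed $x$. Let $\cV=\ker dy$, on which $e_{z_i}=-w_i$. Contact forms are determined by their restriction to $\cV$. In a basis of $H$, the formula for $d\vt_{i,I}$ gives
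\begin{equation}\label{eq:dalpha}
d\alpha\equiv\sum_{i\in\supp\alpha}\sum_l e_{z_i}^l\wedge[\xi_l\,\sigma_i(\alpha)]\pmod{\cI_\alpha}.
\end{equation}

\begin{lemma}\label{lem:back}
Let $\alpha$ be a contact form with $d\alpha|_\cV\equiv0$ modulo $\cI_\alpha$. Then for $i\in\supp\alpha$,
\[ w_i^l\equiv\sum_{j\in\supp\alpha}\sum_{l'}S_{il,jl'}\,[\xi_{l'}\sigma_j(\alpha)]\pmod{\cI_\alpha} \]
with a symmetric matrix $S$.
\end{lemma}

\begin{proof}
The forms $[\xi_l\sigma_i(\alpha)]$ are linearly independent modulo $\cI_\alpha$. Restrict \eqref{eq:dalpha} to $\cV$ and apply Cartan's lemma: if the covectors $f_a$ are independent and $\sum w_a\wedge f_a=0$, then $w_a=\sum S_{ab}f_b$ with $S$ symmetric.
\end{proof}

We shall also use repeatedly that a nonzero polynomial has only finitely many divisors up to scalars. A divisor which varies continuously is therefore constant up to scalars.

\subsection{The symbols of a family}
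Assume $\omega\neq0$. Call the labels in $\supp\omega$ \emph{essential}. For such a label let $m_i$ be the order of $\omega^{(i)}$, and let $p_i(\xi)\in H$ be its symbol. The \emph{top vector} $u_i(\xi)$ is defined by $dz_i=0$, by $\vt_{i,I}=\xi^I$ for $|I|=m_i$, and by the vanishing of all other $\vt$'s. For essential $i,j$ put
\[ B_{ji}(\xi)=w_j\big(u_i(\xi)\big),\qquad A_{ji}(\xi)=B_{ji}(\xi)-p_i(\xi). \]

\begin{proposition}\label{prop:symb}
Let $i,j$ be essential.
\begin{itemize}
\item[a.] We have $\xi\cdot p_i(\xi)=0$. In particular $m_i\ge1$.
\item[b.] The form $w_j$ involves only essential labels, and its $i$-part has order $\le m_i$.
\item[c.] For all $\xi,\eta,\zeta\in H^*$,
\begin{align}
\big(\xi\cdot B_{ij}(\eta)\big)\big(\eta\cdot B_{ji}(\xi)\big)&=\big(\xi\cdot A_{ij}(\eta)\big)\big(\eta\cdot A_{ji}(\xi)\big),\label{eq:two}\\
\det\big(B_{ii}(\xi),B_{ii}(\eta),B_{ii}(\zeta)\big)&=\det\big(A_{ii}(\xi),A_{ii}(\eta),A_{ii}(\zeta)\big).\label{eq:three}
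\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Part a.} Let $K=dy|_H\circ(dx|_H)^{-1}$ be the Jacobian matrix, so that $dy\circ\omega=dy-K\,dx$. The linearization of $\det K=1$ says that this variation is divergence-free as a vector field in $y$. Its principal symbol is the stated identity.

\prt{Part b.} Let $\alpha=c\cdot(dy-K\,dx)$ for a generic constant covector $c$. Its symbols are the $c\cdot p_i$, with $H$ identified with $\RR^3$ by $dy$. The space $\cI=\cI_\alpha$ is independent of $c$ and contains the components of $\omega$. Since $d\alpha=-d(cK)\wedge dx$ and $dx|_\cV\equiv0$ modulo $\cI$, Lemma \ref{lem:back} applies. So $w_j$ involves only essential labels, its $i$-part has order $\le m_i+1$, and the symbol of degree $m_i+1$ is divisible by $c\cdot p_i$. By part a, the components of $p_i$ are not all proportional. Thus the $c\cdot p_i$ give infinitely many non-proportional divisors, and this symbol is zero.

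\prt{Part c.} Consider the functions $x,y,z_i,\varphi_{i,I}$, for $i$ essential and $|I|\le m_i$. By part b their differentials span exactly $\langle dy\rangle+\cI$. They therefore define a submersion of $M$ onto a finite-dimensional manifold $N$, and $\Omega$ is a form on $N$.

Call a $3$-plane in $TN$ \emph{integral} if all $\vt_{i,I}$ and $d\vt_{i,I}$ with $|I|<m_i$ vanish on it. On an integral plane close to the image of $H$, we have $d\varphi_{i,I}=\sum_lT_{i,I+l}\,dz_i^l$ for $|I|=m_i$ and some numbers $T$. The coordinates $\varphi_{i,I}$ with $|I|=m_i+1$ are independent on the fibres of $M\to N$. So such a plane is the image of $H$ at a nearby point of $M$, and $\Omega$ vanishes on it.

Let $b_1,b_2,b_3\in H$ be dual to a basis $\xi,\eta,\zeta$. Add horizontal vectors to $u_i(\xi)$ and $u_j(\eta)$ to get vectors $u,u'$ with $dz_j(u)=0$ and $dz_i(u')=0$. Then $b_1+t_1u$, $b_2+t_2u'$, $b_3$ span an integral plane. The coefficient of $t_1t_2$ in $\Omega$ gives
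\[ \det\big(B_{ji}(\xi),B_{ij}(\eta),b_3\big)=\det\big(A_{ji}(\xi),A_{ij}(\eta),b_3\big). \]
Expand these as $2\times2$ determinants. The diagonal terms agree by part a, and \eqref{eq:two} remains. In the same way, the coefficient of $t_1t_2t_3$ for the plane spanned by $b_1+t_1u_i(\xi)$, $b_2+t_2u_i(\eta)$, $b_3+t_3u_i(\zeta)$ gives \eqref{eq:three}.
\end{proof}

\subsection{The characteristic planes}
Fix an essential label $i$ and write $A=A_{ii}$, $B=B_{ii}$, $p=p_i$.

\begin{lemma}\label{lem:normal}
There are a nonzero polynomial $g$ of degree $m_i-1$, a linear map $L:H^*\to H$ and a nonzero $\theta\in H^*$ such that
\[ B(\xi)=g(\xi)L\xi,\qquad A(\xi)=g(\xi)L^T\xi,\qquad (L-L^T)\xi=\xi\times\theta. \]
\end{lemma}

\begin{proof}
By \eqref{eq:two} and $p\ne0$, neither $A$ nor $B$ is zero. Write $A=g_AA_0$ and $B=g_BB_0$, where $A_0$ and $B_0$ each have coprime components. The polynomial $\xi\cdot B_0(\eta)$ is irreducible, and it involves both variables unless $B_0$ is constant. The same holds for $A_0$. By unique factorization in \eqref{eq:two} there are three cases.

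i) Both $B_0=V$ and $A_0=W$ are constant. Then $g_B\,\xi\cdot V=g_A\,\xi\cdot W$ by Proposition \ref{prop:symb}a, and $V,W$ are independent since $p\ne0$. So $g_B=g\,\xi\cdot W$ and $g_A=g\,\xi\cdot V$. We take $L\xi=(\xi\cdot W)V$.

ii) After scaling, $A_0=B_0$. Then \eqref{eq:two} gives $g_A=\pm g_B$, so $A=-B$. By \eqref{eq:three} the values of $B$ lie in a plane $\ker\theta$. As also $\xi\cdot B(\xi)=0$, we get $B=\frac12g\,\xi\times\theta$, and $L$ is antisymmetric.

iii) After scaling, $\xi\cdot B_0(\eta)=\eta\cdot A_0(\xi)$. Then $B_0=L$ is linear, $A_0=L^T$, and again $g_A=\pm g_B$. With the plus sign we are done. With the minus sign, $\xi\cdot p(\xi)=0$ makes $L$ antisymmetric, which is case ii.
\end{proof}

So $p(\xi)=g(\xi)\,\xi\times\theta$, and the values of $p$ span the plane $\ker\theta$. It follows that $\theta$, and then $g$ and $L$, can be chosen smoothly.

\begin{definition}
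The plane $\Pi_i=\ker\theta\subset H$ is the \emph{characteristic plane} of the label $i$.
\end{definition}

Put $\theta_y=\theta\circ e_y$ and $\theta_x=\theta\circ e_x$. After permuting the coordinates and scaling $\theta$, we may write $\theta_y=dy^3-q_1dy^1-q_2dy^2$. Then $(y,q_1,q_2)$ are coordinates of the tangent plane $dy(\Pi_i)$ at $y$. The contact forms
\[ \varpi_a=dq_a-dq_a\circ e_y,\qquad a=1,2, \]
measure the variation of this plane at fixed $y$. They satisfy $d\varpi_a|_\cV=0$. For $V\in\Pi_i$ put $\varpi(V)=\sum_a dy^a(V)\,\varpi_a$. For some function $\kappa$ we have
\begin{equation}\label{eq:dtheta}
d\theta_y\equiv dy^1\wedge\varpi_1+dy^2\wedge\varpi_2+\kappa\,dy^1\wedge dy^2\pmod{\theta_y}.
\end{equation}

\section{Dependence on one function}\label{sec:one}

In this section we show that the $i$-parts of $\varpi_1$ and $\varpi_2$ are always linearly dependent. The two possibilities for the rank of $L$ need different arguments.

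\subsection{Freezing the other functions}
Given a point of $M$, choose for each $j\ne i$ a function $\varphi_j$ with the prescribed jet at $z_j$. The equations $\varphi_{j,I}=\partial_I\varphi_j(z_j)$ define a submanifold on which $z_i$ and the $\varphi_{i,I}$ are coordinates. It is a volume preserving family with one label, and restriction to it picks out the $i$-part of a contact form.

For the rest of this section we work on this submanifold and drop the label. So $M$ is open in the jet space $J^\infty=J^\infty(\RR^3,\RR)$ with coordinates $z,\varphi_I$. By Proposition \ref{prop:symb}b, $x$ and $y$ are functions on $J^m$. Let $\cC_n$ be the space of contact forms of order $\le n$, which is zero for $n<0$. Put $e=e_z$ and
\[ u_\xi=\sum_{|I|=m}\xi^I\frac{\partial}{\partial\varphi_I},\qquad v_\xi=\sum_{|I|=m-1}\xi^I\frac{\partial}{\partial\varphi_I}. \]
Then $e_y(u_\xi)=B(\xi)$ and $e_x(u_\xi)=A(\xi)$. Since $\theta\cdot p=0$, the form $\theta_y-\theta_x$ lies in $\cC_{m-1}$. Let $k(\xi)=(\theta_y-\theta_x)(v_\xi)$.

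We assume that $L$ has constant rank. The conclusions below are closed conditions, so we may shrink $M$ when proving them.

\subsection{Rank at least two}

\begin{proposition}\label{prop:ranktwo}
If $L$ has rank $\ge2$, then $\varpi_1=\varpi_2=0$.
\end{proposition}

\begin{proof}
Let $D$ be the common kernel of $\cC_{m-1}$, let $S$ be the symmetric part of $L$, and put $\gamma=[g]$ and $\rho_l=[\xi_lg]$. At a given point choose a unimodular basis of $H$ in which $\theta$ is the third coordinate. On $D$, the components of $e_y$, of $e_x$ and of their mean are
\[ \sy=e+L\rho,\qquad \sx=e+L^T\rho,\qquad \sm=e+S\rho. \]
Thus $\sy^1-\sx^1=\rho_2$ and $\sy^2-\sx^2=-\rho_1$. Also $\sy^3=\sx^3$, a form on $D$ which we denote by $\theta$. Write $\sy^{12}=\sy^1\wedge\sy^2$, and so on. Since $S$ is symmetric, $d\gamma=\sum e^l\wedge\rho_l=\sum\sm^l\wedge\rho_l$ on $D$. Hence on $D$,
\begin{equation}\label{eq:onD}
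d\gamma\equiv\sm^1\wedge\rho_1+\sm^2\wedge\rho_2=\sx^{12}-\sy^{12}\pmod\theta,\qquad \Omega=-\theta\wedge d\gamma.
\end{equation}
For $\zeta,\xi\in H^*$ consider the subspaces of $D$
\[ E_1=\langle u_\zeta\rangle+\ker\zeta,\qquad E_2=\langle u_\zeta,\,u_\xi,\,\zeta\times\xi\rangle. \]
The form $d\gamma$ vanishes on both, and so $\Omega_x=\Omega_y$ on both.

\prt{Step 1.} We claim that
\begin{equation}\label{eq:sub}
k(\zeta)\,\Omega_y=g(\zeta)\,\theta\wedge d\theta_y\qquad\text{on $E_1$ and on $E_2$.}
\end{equation}
By \eqref{eq:onD}, the closed form $\Omega'=\Omega-d(\theta_y\wedge\gamma)$ vanishes on $D$. So $\Omega'=\sum_{|I|<m}\vt_I\wedge\tau^I$ for some $2$-forms $\tau^I$, and $d\Omega'=0$ gives
\[ \sum_{|I|=m-1}d\vt_I\wedge\tau^I=0\qquad\text{on }D. \]
Put $\tau=\sum_{|I|=m-1}\zeta^I\tau^I$. We evaluate the last identity on $(c,u_\zeta,Z,Z')$, where $c\in H$ and $\zeta\cdot c=1$, in three situations:
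\begin{itemize}
\item $Z,Z'\in\ker\zeta$;
\item $Z=u_\xi$, $Z'\in\ker\zeta\cap\ker\xi$, and $c\in\ker\xi$;
\item $Z=u_\xi$, $Z'=u_\eta$, and $c\in\ker\xi\cap\ker\eta$.
\end{itemize}
Each time the $d\vt_I$ vanish on all pairs except $(c,u_\zeta)$, so $\tau(Z,Z')=0$. By continuity this persists when $\xi$ or $\eta$ tends to $\zeta$. Hence $\tau$ vanishes on $E_1$ and $E_2$.

Now let $v=v_\zeta-e_y(v_\zeta)\in\cV$. On $D$ we have
\[ \tau=\iota_v\Omega'=-\iota_v\Omega_x-g(\zeta)\,d\theta_y-\theta\wedge\iota_vd\gamma. \]
Moreover $\theta_x\wedge\iota_v\Omega_x=\theta_x(v)\,\Omega_x=-k(\zeta)\Omega_x$. Thus $\theta\wedge\tau=k(\zeta)\Omega_x-g(\zeta)\,\theta\wedge d\theta_y$, which proves \eqref{eq:sub}.

\prt{Step 2.} On the given basis of $E_2$, the form $\Omega_y$ takes the value $g(\zeta)g(\xi)\det(L\zeta,L\xi,\zeta\times\xi)$. The determinant is the quadratic form of the cofactor matrix of $L$, evaluated at $\zeta\times\xi$. That matrix has rank $1$ or $3$, so it is not antisymmetric, and the value is generically nonzero. Since $E_2$ is symmetric in $\zeta$ and $\xi$, \eqref{eq:sub} gives $k(\zeta)g(\xi)=k(\xi)g(\zeta)$. So $k=\lambda g$ for a function $\lambda$.

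After shrinking, $S\theta$ is either nowhere zero or identically zero. In the second case $\theta_y(u_\xi)=0$ identically. The vector fields $u_\xi$ commute, so $d\theta_y(u_\zeta,u_\xi)=0$. Then $\theta\wedge d\theta_y$ vanishes on $E_2$, and $\lambda=0$.

\prt{Step 3.} On $D$ we have $d\theta_y-d\theta_x=\lambda\,d\gamma$, so by \eqref{eq:onD}
\[ d\theta_y+\lambda\,\sy^{12}\equiv d\theta_x+\lambda\,\sx^{12}\pmod\theta. \]
Modulo $\theta$, the left side lies in the ideal of $\sy^1,\sy^2$ and the right side in that of $\sx^1,\sx^2$. These four forms are independent modulo $\theta$. Hence both sides are combinations of the $\sy^a\wedge\sx^b$ with $a,b\le2$, and we can write
\[ F:=d\theta_y-\lambda\,\sy^{12}\equiv t\,\sm^{12}+\sum_{a,b\le2}n_{ab}\,\sm^a\wedge\rho_b+t''\rho_1\wedge\rho_2\pmod\theta. \]
By \eqref{eq:sub}, $\theta\wedge F$ vanishes on $E_1$ and $E_2$. On $E_1$ this reads
\[ t\,\zeta\cdot S\zeta+\zeta_2(n_{11}\zeta_1+n_{12}\zeta_2)-\zeta_1(n_{21}\zeta_1+n_{22}\zeta_2)=0. \]
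If $S\theta\ne0$, the first term involves $\zeta_3$ unless $t=0$. So $t=0$ and $(n_{ab})$ is scalar. If $S\theta=0$, then $e^{12}$ has the same shape as $F$ with $t=1$, and $\theta\wedge e^{12}$ vanishes on $E_1$ and $E_2$. We then apply the same equation to $F-t\,e^{12}$. In both cases, with a new $t''$,
\[ F\equiv t\,e^{12}+t'(\sx^{12}-\sy^{12})+t''\rho_1\wedge\rho_2\pmod\theta, \]
where $t=0$ if $S\theta\ne0$. After multiplication by $\theta$, the first two terms vanish on $E_2$ and $\rho_1\wedge\rho_2$ does not. So $t''=0$.

The form $F$ vanishes on $D\cap\ker dy$, where $\sx^{12}=\rho_1\wedge\rho_2\ne0$. If $S\theta\neq0$, this gives $t'=0$. If $S\theta=0$, then $L$ is a $2\times2$ block with determinant $\Delta\ne0$, and we get $t\Delta+t'=0$. In this case $\lambda=0$, so $F=d\theta_x$ also vanishes on $D\cap\ker dx$, and we get $t\Delta-t'=0$. Thus always $t=t'=0$. This means $d\theta_y\equiv\lambda\,\sy^{12}$ on $D$ modulo $\theta$. By \eqref{eq:dtheta}, $\varpi_1$ and $\varpi_2$ lie in $\cC_{m-1}$.

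\prt{Step 4.} Suppose $\varpi_a\ne0$, with symbol $P$, and apply Lemma \ref{lem:back} to it. Since $w$ has order $m$, the form $\varpi_a$ has order $m-1$ and $g(\xi)L\xi=P(\xi)S'\xi$ with $S'$ symmetric. The components of $L\xi$ are coprime, because $L$ has rank $\ge2$. So $P$ is proportional to $g$, and $L$ is symmetric. This contradicts $\theta\ne0$.
\end{proof}

\subsection{Rank one}
Now let $L\xi=(\xi\cdot W)V$. The vectors $V$ and $W$ form a basis of $\Pi$.

\begin{proposition}\label{prop:rankone}
If $L$ has rank one, then for all $\xi$:
\begin{itemize}
\item[a.] $\theta_y-\theta_x\in\cC_{m-2}$.
\item[b.] $\iota_{u_\xi}d\theta_y$ is a multiple of $\theta_y$, and $\iota_{u_\xi}d\theta_x$ is a multiple of $\theta_x$.
\item[c.] $\varpi(V)=0$ and $\varpi_2(u_\xi)=\kappa\,dy^1(u_\xi)$. If $\kappa$ vanishes on an open set, then $\varpi_1=\varpi_2=0$ there.
\end{itemize}
\end{proposition}

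\begin{proof}
{\bf Part a.} The $u_\xi$ span the tangent spaces to the fibres of $J^m\to J^{m-1}$, so $y$ and $x$ have rank one on these fibres. We may therefore write $y=Y(\mathsf j,s)$ and $x=X(\mathsf j,t)$, where $\mathsf j\in J^{m-1}$ and $s,t$ are functions on $J^m$. Write
\[ \iota_{\partial_s}Y^*\vol=\alpha\wedge\beta,\qquad \iota_{\partial_t}X^*\vol=\alpha'\wedge\beta'. \]
Here $\alpha,\beta$ are $1$-forms on $J^{m-1}$ depending on $s$. They span the pullbacks of the covectors which annihilate $\partial_sY$, so $\theta_y$ is a combination of them. The same holds for $\alpha',\beta',t$ and $\theta_x$.

Identify $H$ with $\RR^3$ by $dz$, and $2$-forms on $\RR^3$ with vectors. After rescaling, $V=(\alpha\wedge\beta)|_H$ and $W=(\alpha'\wedge\beta')|_H$. Then $B$ and $A$ are the same multiple of $V\partial_\xi s$ and of $W\partial_\xi t$, where $\partial_\xi$ is the derivative along $u_\xi$. So after rescaling $g$,
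\begin{equation}\label{eq:st}
\partial_\xi s=g(\xi)\,\xi\cdot W,\qquad \partial_\xi t=g(\xi)\,\xi\cdot V.
\end{equation}
Put $V'=\partial_s(\alpha\wedge\beta)|_H$ and $W'=\partial_t(\alpha'\wedge\beta')|_H$. Define $b(\xi)\in H$, modulo $V$, by $\alpha(b(\xi))=\alpha(v_\xi)$ and $\beta(b(\xi))=\beta(v_\xi)$. Define $c(\xi)$ modulo $W$ in the same way from $\alpha',\beta'$. Then $k=\theta\cdot(b-c)$. Along $u_\xi$, the horizontal lift of $a\in\RR^3$ varies by $(\xi\cdot a)v_\xi$. Hence
\begin{align*}
\partial_\xi V&=g(\xi)(\xi\cdot W)V'+\big(\xi\cdot b(\xi)\big)V-(\xi\cdot V)\,b(\xi),\\
\partial_\xi W&=g(\xi)(\xi\cdot V)W'+\big(\xi\cdot c(\xi)\big)W-(\xi\cdot W)\,c(\xi).
\end{align*}
At a given point choose linear coordinates in which $V,W$ are the first two basis vectors and $\theta$ is the third coordinate. Take $b^1=0$ and $c^2=0$. Put $\dot g(\xi,\eta)=\partial_\xi(g(\eta))$ and
\[ a(\xi,\eta)=g(\xi)\,\xi_2\,\eta\cdot V'-\xi_1\,\eta\cdot b(\xi). \]
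By \eqref{eq:st}, the second derivatives $\partial_\xi\partial_\eta t$ and $\partial_\xi\partial_\eta s$ are
\begin{align*}
T_1(\xi,\eta)&=\dot g(\xi,\eta)\,\eta_1+g(\eta)\big(\eta_1\,\xi\cdot b(\xi)+a(\xi,\eta)\big),\\
T_2(\xi,\eta)&=\dot g(\xi,\eta)\,\eta_2+g(\eta)\big(g(\xi)\,\xi_1\,\eta\cdot W'+\eta_2\,\xi\cdot c(\xi)-\xi_2\,\eta\cdot c(\xi)\big).
\end{align*}
Both are symmetric in $\xi$ and $\eta$.

\prt{Step 1.} We claim that $\theta\cdot V'=0$. Write $g=(\xi\cdot V)^\nu g_0$ with $\nu$ maximal, and constant after shrinking. Differentiating this factorization gives
\begin{align}
\dot g(\xi,\eta)&=\nu\,\eta_1^{\nu-1}g_0(\eta)\,a(\xi,\eta)+O(\eta_1^\nu),\label{eq:gdot}\\
T_1(\xi,\eta)&=(\nu+1)\,\eta_1^{\nu}g_0(\eta)\,a(\xi,\eta)+O(\eta_1^{\nu+1}).\notag
\end{align}
By symmetry $T_1$ is divisible by $\xi_1^\nu$, hence so is $a|_{\eta_1=0}$. As $b^1=0$, it follows that $\xi_1b(\xi)$ and $a$ are divisible by $\xi_1^\nu$. On $\xi_1=\eta_1=0$ the polynomial $g_0(\eta)\,a/\xi_1^\nu$ is symmetric, and $a$ is linear in $\eta$. Therefore
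\[ a(\xi,\eta)/\xi_1^\nu=g_0(\xi)\,Q(\xi,\eta)\qquad\text{on }\xi_1=\eta_1=0, \]
for a symmetric bilinear form $Q$. If $\nu=0$, then $Q=\xi_2\,\eta\cdot V'$, and its symmetry gives the claim.

Let $\nu\ge1$. Then $b$ is divisible by $\xi_1^{\nu-1}$, and the formula for $T_1$ shows that
\[ \dot g(\xi,\eta)\equiv-g(\eta)\,\xi\cdot b(\xi)\pmod{\xi_1^\nu}. \]
Consider the equation $T_2(\xi,\eta)=T_2(\eta,\xi)$. Its right side is divisible by $\xi_1^{\nu-1}$, by \eqref{eq:gdot}. Hence so is $\eta_2\,\xi\cdot c(\xi)-\xi_2\,\eta\cdot c(\xi)$, and so is $c$. Divide the equation by $\xi_1^{\nu-1}$ and set $\xi_1=0$. Then divide by $\eta_1^\nu$ and set $\eta=\xi$. The terms in $c$ cancel, and we are left with
\[ -g_0^2\,\xi_2\big(\xi_2\,\xi\cdot V'-Q(\xi,\xi)\big)=\nu\,g_0^2\,\xi_2\,Q(\xi,\xi). \]
That is,
\begin{equation}\label{eq:nu}
(1-\nu)\,Q(\xi,\xi)=\xi_2\,\xi\cdot V'\qquad\text{on }\xi_1=0.
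\end{equation}
This proves the claim for $\nu=1$.

For $\nu\ge2$, the linear form $\xi\cdot V$ divides $\alpha(v_\xi)$ and $\beta(v_\xi)$ at every point. On a fibre these two polynomials depend only on $s$. If one of them is nonzero, the direction of $V$ is therefore a function of $s$, and $\partial_\xi V$ is proportional to $\partial_\xi s$ modulo $V$. If both are zero at the point, then $b=0$ and the same holds. So $Q=\xi_2\,\eta\cdot V''$ for some vector $V''$. By symmetry $Q$ is a multiple of $\xi_2\eta_2$, and \eqref{eq:nu} gives the claim.

Exchanging the roles of $x$ and $y$, we also get $\theta\cdot W'=0$.

\prt{Step 2.} Put
\begin{align*}
G_1&=\dot g+g(\eta)\,\xi\cdot b(\xi)+g(\xi)\,\xi\cdot b(\eta)+V'^1g(\xi)g(\eta)\,\xi_2,\\
G_2&=\dot g+g(\eta)\,\xi\cdot c(\xi)+g(\xi)\,\xi\cdot c(\eta)+W'^2g(\xi)g(\eta)\,\xi_1.
\end{align*}
By Step 1, $T_a-\eta_aG_a$ is symmetric for $a=1,2$. So $\eta_aG_a$ is symmetric, and $G_a=\xi_aR_a$ with $R_a$ a symmetric polynomial. Subtracting these two equations gives $\xi\cdot Z(\xi,\eta)=0$, where $Z$ is a symmetric vector-valued polynomial with third component $g(\eta)k(\xi)+g(\xi)k(\eta)$. By symmetry also $\eta\cdot Z=0$. Thus $Z$ is a polynomial multiple of $\xi\times\eta$, and vanishes for $\xi=\eta$. This gives $k=0$, which is part a.

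\prt{Part b. Step 1.} Restrict all forms to the kernel $D'$ of $\cC_{m-2}$ in $T_{\mathsf j}J^{m-1}$. The planes $\langle\alpha,\beta\rangle$ and $\langle\alpha',\beta'\rangle$ are distinct, since $V$ and $W$ are independent. By part a they meet in the line spanned by $\theta_y=\theta_x$. This line has a generator $\theta_0$ depending only on $(\mathsf j,s,t)$.

Write $\alpha\wedge\beta=\theta_0\wedge\beta_0$ and $\alpha'\wedge\beta'=\theta_0\wedge\beta_0'$. The second form is independent of $s$, so $\partial_s\theta_0\in\langle\theta_0,\beta_0'\rangle$. The equation $\theta\cdot V'=0$ says that $\theta_0\wedge\partial_s\theta_0\wedge\beta_0$ vanishes on $H$, where $\theta_0,\beta_0,\beta_0'$ are independent. So $\partial_s\theta_0$ is a multiple of $\theta_0$, and likewise $\partial_t\theta_0$. We may thus scale $\theta$ so that $\theta_y|_{D'}=\theta_0$ depends only on $\mathsf j$. This does not affect statement b.

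Now $\theta_y$ is the unique element of $\langle\alpha,\beta\rangle$ restricting to $\theta_0$. It is therefore a $1$-form on $J^{m-1}$ depending on $s$, and
\[ \chi=\partial_s\theta_y\in\cC_{m-2},\qquad d\theta_y=d'\theta_y+ds\wedge\chi, \]
where $d'$ is the differential at fixed $s$. Since $\iota_{u_\xi}d\theta_y=(\partial_\xi s)\chi$, it is enough to show that $\chi=0$. The statement for $\theta_x$ follows by exchanging $x$ and $y$.

\prt{Step 2.} Suppose $\chi\ne0$. On some open set of $(\mathsf j,s)$ it has constant order $n$ and symbol $P\ne0$. Fix such a $\mathsf j$ and a point of $M$ over it. We let $s$ vary in an interval as a free parameter, and use a dot for $\partial_s$.

The form $\theta_y$ is a pullback of the Liouville form of the six-dimensional manifold $T^*\RR^3$. Hence $\theta_y\wedge(d\theta_y)^3=0$, and the terms containing $ds$ give $\theta_y\wedge\chi\wedge(d'\theta_y)^2=0$. The space $\langle\theta_y\rangle+\cC_n$ contains $\chi$ and is independent of $s$. Let $\Theta(s)$ be the class of $d'\theta_y$ modulo this space. Then $\Theta\wedge\Theta=0$, and by differentiation
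\begin{equation}\label{eq:Theta}
\Theta\wedge\dot\Theta=0,\qquad \dot\Theta\wedge\dot\Theta+\Theta\wedge\ddot\Theta=0.
\end{equation}
Choose a basis of $H$ with $\theta_y=e^3+\rho$, where $\rho$ is a contact form. The class of $\rho$ modulo $\cC_n$ is independent of $s$. By \eqref{eq:dalpha} applied to $\chi$,
\[ \dot\Theta=e^1\wedge[\xi_1P]+e^2\wedge[\xi_2P]-\rho\wedge[\xi_3P]. \]
In particular $\dot\Theta\wedge\dot\Theta\ne0$. If $\dot P$ were proportional to $P$ for some $s$, then $\ddot\Theta$ would be proportional to $\dot\Theta$, contradicting \eqref{eq:Theta}. Therefore:
\begin{equation}\label{eq:nodiv}
\text{no fixed nonzero polynomial is divisible by $P(s)$ for all $s$ in an interval.}
\end{equation}

By \eqref{eq:Theta} the form $\Theta$ is nonzero. It is decomposable, say $\Theta=a\wedge b$, and then $\dot\Theta=a\wedge a'+b\wedge b'$. So $\dot\Theta$ has rank exactly four, and $\Theta$ lies in the exterior square of the span of $a,a',b,b'$. Rank four forces $\rho$ to be a combination of the $[\xi_lP]$, and then $\rho\equiv0$ by \eqref{eq:nodiv}. Thus the span in question is that of $e^1,e^2,[\xi_1P],[\xi_2P]$.

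Write the part of $\Theta$ which is linear in contact forms as $e^1\wedge[\lambda_1]+e^2\wedge[\lambda_2]$. Then $\lambda_a=\sum_{b\le2}C_{ab}\,\xi_bP$ for a matrix $C(s)$, and $\Theta\wedge\dot\Theta=0$ says that $C$ has trace zero. On the other hand $\dot\lambda_a=\xi_aP$. So $\xi_1\lambda_2-\xi_2\lambda_1$ is independent of $s$. It is divisible by $P(s)$, hence zero by \eqref{eq:nodiv}. This means that $C$ is scalar, so $C=0$ for all $s$. This contradicts $\dot\lambda_a\ne0$, and proves $\chi=0$.

\prt{Part c.} Return to the normalization $\theta_y=dy^3-q_1dy^1-q_2dy^2$. Contract \eqref{eq:dtheta} with $u_\xi$ and use part b. The contact terms give $\varpi(V)=0$. The horizontal terms give $\varpi_1(u_\xi)=-\kappa\,dy^2(u_\xi)$ and $\varpi_2(u_\xi)=\kappa\,dy^1(u_\xi)$.

Let $X_1,X_2$ be the basis of $\Pi$ dual to $dy^1,dy^2$, so that $\kappa=X_2q_1-X_1q_2$. Suppose that $\kappa=0$ on an open set and that $(\varpi_1,\varpi_2)\neq0$ there, with symbol $(P_1,P_2)$. Linearizing $\kappa=0$ at fixed $y$ gives $(\xi\cdot X_2)P_1=(\xi\cdot X_1)P_2$. But $\varpi(V)=0$ gives a nontrivial relation with constant coefficients between $P_1$ and $P_2$. Together these force $P_1=P_2=0$, a contradiction.
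\end{proof}

\section{The obstruction to equivariance}\label{sec:main}

We return to families with several labels. We first find a label whose plane is constrained under all variations, and then prove Theorem \ref{thm:X}.

\subsection{Closed sets of labels}

\begin{definition}
A set $\cS$ of essential labels is \emph{closed} if $\supp w_j\subset\cS$ for every $j\in\cS$.
\end{definition}

This says that, given $y$, the points $z_j$ with $j\in\cS$ depend only on the functions with labels in $\cS$. By Proposition \ref{prop:symb}b the set of all essential labels is closed.

\begin{lemma}\label{lem:closed}
Let $\cS$ be closed and $i\in\cS$. Then the forms $\varpi_1,\varpi_2$ of the plane $\Pi_i$ have support in $\cS$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be spanned by $dy$ and the $\vt_{j,I}$ with $j\in\cS$. It contains $dz_j$ and $d\varphi_{j,I}$ for $j\in\cS$. A vector field annihilated by $\mathcal E$ therefore preserves the forms $dy$, $dz_i$ and $\vt_{j,I}$. So it preserves the coefficients of $dz_i$ in the basis $dy,\vt_{j,I}$. These coefficients determine $B_{ii}$, written in the coordinates $dy$ of $H$. Hence the coefficients of $B_{ii}$ have their differentials in $\mathcal E$.

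By Lemma \ref{lem:normal}, $B_{ii}$ determines $g$ up to scalars and finitely many choices, and then it determines $\Pi_i$. So $q_1,q_2$ are locally constant on the level sets of $B_{ii}$. Thus $dq_a\in\mathcal E$ where $B_{ii}$ has locally constant rank, and by continuity everywhere.
\end{proof}

\begin{theorem}[{\bf Rigidity}]\label{thm:rigid}
Consider a volume preserving family with $\omega\ne0$. There are a nonempty open subset and an essential label $i$ for which the map to the manifold of tangent planes of $\RR^3$,
\[ \big(y,\,dy(\Pi_i)\big), \]
has rank at most four.
\end{theorem}

\begin{proof}
Shrink $M$ so that the orders $m_i$ and the ranks of the maps $L_i$ are constant. Among all nonempty open subsets, and all nonempty sets of labels closed on them, choose a set $\cS$ of least cardinality. We work on the corresponding open subset. Let $i\in\cS$, and let $\theta,\varpi_a,\kappa$ refer to $\Pi_i$. We must show that $\varpi_1\wedge\varpi_2=0$. Suppose not, and shrink so that it is nowhere zero. We shall find a smaller closed set.

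\prt{Case 1: the $i$-parts of $\varpi_1,\varpi_2$ vanish.} By Lemma \ref{lem:closed}, $\supp\varpi_1$ is a nonempty subset of $\cS\setminus\{i\}$. It is closed by Lemma \ref{lem:back}, contradicting minimality.

\prt{Case 2: they do not both vanish.} By Propositions \ref{prop:ranktwo} and \ref{prop:rankone} we have $L_i\xi=(\xi\cdot W_i)V_i$, and $\kappa\ne0$ after shrinking. We may assume $dy^1(V_i)\ne0$. Put
\[ \chi=\varpi(V_i)/dy^1(V_i)=\varpi_1+c\,\varpi_2,\qquad \cS'=\supp\chi. \]
Then $\chi\ne0$ and $\chi^{(i)}=0$, while $\varpi_2^{(i)}\ne0$. So $\cS'$ is a nonempty subset of $\cS\setminus\{i\}$. We show that it is closed.

On $\cV$ we have $d\chi=dc\wedge\varpi_2$. Hence \eqref{eq:dalpha} gives
\begin{equation}\label{eq:dchi}
-\sum_{j\in\cS'}\sum_lw_j^l\wedge[\xi_l\sigma_j(\chi)]\equiv dc\wedge\varpi_2\pmod{\cI_\chi}.
\end{equation}
Let $\cV'\subset\cV$ be the common kernel of the contact forms with labels in $\cS'$. On $\cV'$ the form $\varpi_2$ is nonzero and $dc\wedge\varpi_2=0$. So $dc=a\varpi_2$ on $\cV'$ for some scalar $a$. Contracting \eqref{eq:dchi} with $u\in\cV'$, we get
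\[ \sum_{j,l}w_j^l(u)\,[\xi_l\sigma_j(\chi)]\equiv\varpi_2(u)\,(dc-a\varpi_2)\pmod{\cI_\chi}. \]
The forms in brackets are independent. Hence there are vectors $b_j\in H$ with $w_j=b_j\varpi_2$ on $\cV'$. If all $b_j$ vanish identically, then $\cS'$ is closed. So suppose $b_j\ne0$ on an open set, for some $j\in\cS'$.

\prt{Step 1: $\Pi_j=\Pi_i$.} By Proposition \ref{prop:rankone}c, $B_{ji}(\xi)=g_i(\xi)(\xi\cdot W_i)\,b$, where $b$ is a nonzero multiple of $b_j$. Expanding \eqref{eq:two} gives
\[ \big(\eta\cdot p_i(\xi)\big)\,\xi\cdot\big(p_j(\eta)-B_{ij}(\eta)\big)=\big(\xi\cdot p_j(\eta)\big)\big(\eta\cdot B_{ji}(\xi)\big). \]
The irreducible polynomial $\det(\eta,\xi,\theta_i)$ divides the left side. The right side is nonzero, and its only irreducible factor involving both variables is $\det(\xi,\eta,\theta_j)$. So $\theta_j$ is proportional to $\theta_i$.

Thus $\theta,\varpi_a,\kappa$ also serve for the label $j$. Since $\chi^{(j)}\ne0$, Proposition \ref{prop:ranktwo} shows that $L_j$ has rank one, $L_j\eta=(\eta\cdot W_j)V_j$.

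\prt{Step 2: $V_j$ is proportional to $V_i$.} Let $u=u_i(\xi)$ and $u'=u_j(\eta)$. By Proposition \ref{prop:rankone}a, the contact form $\theta_y-\theta_x$ has order $\le m_i-2$ in $i$ and $\le m_j-2$ in $j$. Its differential therefore vanishes on $(u,u')$.

Let $\varrho$ be the restriction of $d\theta_y$ to $\Pi_i$. It equals that of $d\theta_x$, and it is nonzero because $\kappa\ne0$. By Proposition \ref{prop:rankone}b, both $u$ and $u'$ are orthogonal to $\Pi_i$ for $d\theta_y$. Moreover $d\theta_y$ vanishes on the pair $u-B_{ii}(\xi)$, $u'-B_{jj}(\eta)$ of vectors in $\ker dy$. Hence
\[ d\theta_y(u,u')=-\varrho\big(B_{ii}(\xi),B_{jj}(\eta)\big),\quad\text{and likewise}\quad d\theta_x(u,u')=-\varrho\big(A_{ii}(\xi),A_{jj}(\eta)\big). \]
Equating these and dividing by $g_i(\xi)g_j(\eta)$ gives
\[ (\xi\cdot W_i)(\eta\cdot W_j)\,\varrho(V_i,V_j)=(\xi\cdot V_i)(\eta\cdot V_j)\,\varrho(W_i,W_j). \]
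Since $V_i$ and $W_i$ are independent, $\varrho(V_i,V_j)=0$, as claimed.

Now $\chi$ is a multiple of $\varpi(V_j)$, whose $j$-part vanishes by Proposition \ref{prop:rankone}c. This contradicts $j\in\cS'$. So $\cS'$ is closed, contradicting the minimality of $\cS$.
\end{proof}

\subsection{From integrators to families}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Let $\Phi$ be a finite integrator in the Clebsch potentials which preserves volume and is $G$-equivariant. Choose local coordinates in which the volume form is standard, and a bounded $C^R$-neighbourhood of some pair $(x_0,\varphi_0)$. Fix $h\ne0$ so small that on this neighbourhood:
\begin{itemize}
\item the stage equations are a contraction, and $\Phi$ is volume preserving and equivariant;
\item the maps $x\mapsto Y_a$ and $x\mapsto\Phi(x)$ are local diffeomorphisms;
\item the derivative of $\Phi(x)$ with respect to $\varphi$ is nonzero.
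\end{itemize}
The last condition can be met by consistency.

\prt{Step 1: the family.} Choose $(x_1,\varphi_1)$ in this neighbourhood with the largest possible number of distinct stage points. On a smaller neighbourhood of $(x_1,\varphi_1)$, stage points which coincide remain equal and distinct ones remain distinct. Keep one stage from each class of equal points. The reduced stage equations are still a contraction.

As labels take the pairs $i=(a,b)$, with $a$ a retained stage and $b\in\{1,2\}$. A pair $(x,\varphi)$ determines the point with coordinates $x$ and $\varphi_{i,I}=\partial_I\varphi^b(Y_a)$. Let $M$ be the set of all points whose coordinates with $|I|\le R$ are close to those determined by $(x_1,\varphi_1)$. The right hand sides of \eqref{eq:stages} define smooth functions $z_i=Y_a$ and $y$ on $M$.

Every point of $M$ comes from a pair $(x,\varphi)$. Indeed, by Borel's theorem and cutoff functions around the distinct points $Y_a$, there is a $\varphi$ which is $C^R$-close to $\varphi_1$ and has the prescribed jets there. By uniqueness for the reduced equations, these points are its stage points.

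For fixed $\varphi$, varying $x$ gives a $3$-manifold in $M$ on which the $\vt_{i,I}$ vanish. A vector annihilated by $dx$ and all $\vt_{i,I}$ solves the homogeneous linearized stage equations, so it is zero. Hence $H$ is the tangent space of this $3$-manifold, and we have a volume preserving family.

\prt{Step 2: the planes are equivariant.} Write $dy\circ\omega=\sum\omega^{i,I}\vt_{i,I}$. For a variation $\varphi+\varepsilon\psi$ at fixed $x$,
\[ \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Phi_{h,\varphi+\varepsilon\psi}(x)=\sum_{i=(a,b)}\sum_I\omega^{i,I}\,\partial_I\psi^b(Y_a). \]
In particular $\omega\ne0$. As a function of $\psi^b$, this is a vector-valued distribution supported at the points $Y_a$ for which $(a,b)$ is essential. The plane $dy(\Pi_i)$ is spanned by the coefficients of the highest derivatives at $Y_a$. This description depends only on $\Phi$, and not on coordinates or on the equations \eqref{eq:stages}.

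Take a pair $(x,\varphi)$ whose point of $M$ lies in the open set of Theorem \ref{thm:rigid}, and let $i$ be the label given there. For $\sg\in G$ near the identity, the distribution at $(\sg x,\varphi\circ\sg^{-1})$ is the transform by $\sg$ of the one at $(x,\varphi)$. By continuity, $\sg$ matches the points of the two supports label by label. So it carries the tangent plane $(y,dy(\Pi_i))$ of the first pair to that of the second. Since $G$ is transitive on tangent planes, the map $(y,dy(\Pi_i))$ has rank five. This contradicts Theorem \ref{thm:rigid}.
\end{proof}

\section{Remarks on aromatic series and Lie groups}

For methods given by analytic formulas, the obstruction appears at a finite order of the aromatic series.

\begin{corollary}
Let $d\ge3$, and let $\Phi$ be a finite integrator on $\RR^d$ with real analytic $F_0,\dots,F_\ell$, whose expansion in $h$ is an aromatic B-series. Then there is a polynomial divergence-free field $f$ on $\RR^d$ for which the Taylor series in $h$ of $\det D\Phi_{h,f}-1$ is not zero.
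\end{corollary}

\begin{proof}
Suppose not. For polynomial $f$ the step is analytic in $h$, and aromatic B-series are affine equivariant term by term. So $\Phi$ is exactly volume preserving and equivariant on polynomial divergence-free fields. On a ball these fields are $C^R$-dense among all divergence-free fields, and the step and its Jacobian depend continuously on $f$. This contradicts Theorem \ref{thm:Rd}.
\end{proof}

Thus none of the volume preserving series described in \cite{LMMV} is the series of an analytic finite method, even after it is specialized to a single dimension $d\ge3$.

\begin{corollary}
On the $3$-sphere and on hyperbolic $3$-space, no finite volume preserving integrator is equivariant under the orientation preserving isometries. On $SO(3)$ and on $SU(2)$, no finite integrator which preserves the Haar volume is equivariant under both left and right translations.
\end{corollary}

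\begin{proof}
In each case the group is transitive on points, and the stabilizer of a point acts on the tangent space as $SO(3)$. Apply Theorem \ref{thm:X}.
\end{proof}

This bears on the programme of \cite{BMV}. A finite Lie group method built from the exponential map, the bracket, an invariant connection and traces commutes with both translations. So it cannot preserve volume exactly on $SO(3)$.

\begin{remark}
Transitivity on points is not enough in Theorem \ref{thm:X}. On $\RR^3$ put $A_l=\varphi^1\partial_l\varphi^2$, so that $f=\sum_l\nabla A_l\times\nabla x^l$. Each summand is Hamiltonian in a family of coordinate planes. Composing three implicit midpoint steps gives a splitting method of the type in \cite{FS}. It is finite in $\varphi$, volume preserving, and equivariant under translations.
\end{remark}

\begin{remark}
Finiteness cannot be dropped either, since the exact flow is equivariant and volume preserving. Our results do not cover methods which use exact integrals of $f$, nor methods for restricted classes of vector fields, such as Hamiltonian fields or polynomial fields of bounded degree.
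\end{remark}

\end{document}
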